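\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\bI}{\mathbf I}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\sfc}{\mathsf c}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Duality and maximality of integrals of motion]
{Duality and maximality of the integrals of motion for the deformed $\mathcal W$-algebras of types $D$ and $E$}
\author{Claude}
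\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be of type $D_l$ or $E_l$. The deformed $W$-algebra $\mathcal W_{q,t}(\g)$ has two kinds of integrals of motion (IMs) on the Fock space of $l+1$ bosons. Local IMs are zero modes commuting with the affine screening operators. Non-local IMs are multiple integrals of screening currents against elliptic kernels subject to wheel conditions. Jimbo and Kojima proved that, in type $D_l$, the known local IMs commute with the non-local IMs attached to the four end nodes. We prove, in all types $D$ and $E$, that every local IM commutes with every non-local IM. We also prove that for generic parameters one operator of either kind already has simple spectrum in each degree. Hence the two families generate the same algebra, and this algebra is maximal commutative.
\end{abstract}

\maketitle

\section{Introduction}

The quantum KdV theory has two families of commuting Hamiltonians. The local integrals of motion (IMs) are integrals of local densities which commute with the screening operators of an affine root system \cite{FF}. The non-local IMs are multiple integrals of the screening currents themselves \cite{BLZ}.

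Both families have analogs for the deformed $W$-algebras $\mathcal W_{q,t}(\g)$ of \cite{FR}. In type $A$ they were found in \cite{FKSW,KS} (see also \cite{FJM3}) and identified with transfer matrices of quantum toroidal algebras in \cite{FJM1}. The fact that the two families commute with each other is called duality \cite{FJM2}.

In type $D_l$, commuting local IMs $\bI_M$ were constructed in \cite{FJMV}. Jimbo and Kojima \cite{JK1} introduced non-local IMs $\bG_N(\vartheta)$ in all simply laced types, one series for each node of Kac label $1$. In \cite{JK2} they proved for type $D_l$ that
\[
[\bG_N(\vartheta),\bG_{N'}(\vartheta')]=0,\qquad [\bI_M,\bG_N(\vartheta)]=0,
\]
the second relation by a long residue computation. They left open the description of the non-local IMs for the other nodes, and the duality in full generality.

In this paper we prove the general duality for $\g=D_l,E_6,E_7,E_8$, and we sharpen commutativity to an equality of algebras.
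\begin{enumerate}
\item Every local IM commutes with every non-local IM (Theorem \ref{thm:duality}). On the local side we allow any density which commutes with the screening operators up to a total difference. On the non-local side we allow any kernel satisfying the wheel conditions of Feigin and Odesskii \cite{FO}.
\item For generic parameters, the first local IM has simple spectrum on each graded piece of the Fock space, and so does the first non-local IM of each series (Theorem \ref{thm:simple}). Thus any one of these operators generates all the IMs, and the resulting algebra is maximal commutative (Corollary \ref{cor:main}).
\end{enumerate}
We do not give explicit kernels for the nodes of Kac label greater than $1$. By (2), however, duality for those nodes does not depend on how their IMs are constructed. In type $D_l$, for generic parameters, any degree-preserving operator which commutes with the $\bG_1(\vartheta)$ commutes with all the $\bI_M$.

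The proofs do not use the computations of \cite{JK2}. For (1) we apply a theorem of Negu\c t \cite{N} to write a non-local IM as a sum of products of single screening operators, similar to those of \cite{LP}. We then move the local density through them one at a time. For (2) we expand around $t=q$ and use monodromy with respect to the zero modes.

The text is arranged as follows. Section \ref{sec:W} introduces the currents, and Section \ref{sec:main} states the results. Sections \ref{sec:duality} and \ref{sec:simple} contain the proofs. The basic current of type $E_8$ is treated in Appendix \ref{app:E8}.

\medskip
\noindent\textit{Notation.}\quad
We fix $q^{1/2},s\in\C^\times$ with $|q|,|s|<1$ and put
\[
t=s^2,\quad \kappa=q^{1/2}/s,\quad q_1=\kappa^2=q/t,\quad
(x)_\infty=\prod_{j\ge0}(1-q^jx),\quad \Theta(x)=(x)_\infty(q/x)_\infty .
\]
We write $\N=\{0,1,\dots\}$ and $\underline{dz}=dz/(2\pi\sqrt{-1}z)$.

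Let $P$, $Q$, $W$ be the weight lattice, root lattice and Weyl group of $\g$. Let $\alpha_1,\dots,\alpha_l$ be the simple roots, $-\alpha_0$ the highest root, and $\sigma_i\in W$ the reflection in $\alpha_i$. The Kac labels satisfy $\sum_{i=0}^la_i\alpha_i=0$, $a_0=1$. The fundamental weights are $\omega_1,\dots,\omega_l$, and $\omega_0=0$. We put $C_{ij}=(\alpha_i,\alpha_j)$ and write $i\sim j$ if $C_{ij}=-1$.

The nodes $1,\dots,l-1$ form a chain, and the node $l$ is joined to the node $m$, where
\[
m=l-2,\ 3,\ 4,\ 5\qquad\text{for } D_l,\ E_6,\ E_7,\ E_8 .
\]
The node $0$ is joined to $2,6,6,1$ respectively.

A point $u$ of the torus $H=\operatorname{Hom}(P,\C^\times)$ is written $\gamma\mapsto u^\gamma$. For $\beta\in Q$ and $c\in\C^\times$ we set $(uc^\beta)^\gamma=u^\gamma c^{(\beta,\gamma)}$. The triples $(q^{1/2},s,u)$ form a connected complex manifold $\mathcal P$.

\section{Deformed $W$-algebra $\mathcal W_{q,t}(\g)$}\label{sec:W}

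\subsection{Screening currents and root currents}

Let $C(x)$ be the matrix obtained from $(C_{ij})_{i,j=0}^l$ by replacing each diagonal entry with $x+x^{-1}$. It is invertible for $|x|\ne1$. Consider oscillators $b_{i,r}$, $0\le i\le l$, $r\in\Z\setminus\{0\}$, with
\[
[b_{i,r},b_{j,r'}]=-\delta_{r+r',0}\,\frac{s^r}{r}\,\frac{1-q_1^r}{1-q^r}\,C_{ij}(s^r).
\]
For $u\in H$ let $\F(u)=\bigoplus_{d\ge0}\F_d(u)$ be a copy of the Fock space $\C[b_{i,-r}\mid r>0]$, graded by $\deg b_{i,-r}=r$. The screening currents are
\[
S_i(z)=\no{\exp\Bigl(\sum_{r\ne0}b_{i,r}z^{-r}\Bigr)}\ ,\qquad\text{mapping $\F(u)$ to $\F(uq_1^{\alpha_i})$}.
\]
These are the currents of \cite{JK1,JK2} with the factor $z^{P_{\alpha_i}+1-\beta}$ removed. Here $t=q^\beta$ and $u^{\alpha_i}=q^{P_{\alpha_i}}$. We have
\begin{equation}\label{SS}
S_i(z)S_j(w)=\mu_{ij}(z/w)\,\mu_{ij}(w/z)\,\zeta_{ij}(z/w)\ \no{S_i(z)S_j(w)},
\end{equation}
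where $\mu_{ij}=\zeta_{ij}=1$ if $C_{ij}=0$, and
\begin{align*}
\mu_{ii}(x)&=(x)_\infty(tx)_\infty, &\zeta_{ii}(x)&=\Theta(x)^{-1}\Theta(tx)^{-1},\\
\mu_{ij}(x)&=(sx)_\infty^{-1}, &\zeta_{ij}(x)&=\Theta(sx)\qquad (i\sim j).
\end{align*}
The poles of \eqref{SS} lie at $z/w\in sq^{\N}\cup q_1q^{\N}$.

On $\F(u)$ define
\[
Y_i(z)=u^{\omega_i}\no{\exp\Bigl(\sum_{r\ne0}y_{i,r}z^{-r}\Bigr)},\qquad
y_{i,r}=(q^{-r/2}-q^{r/2})\sum_j\bigl(C(s^r)^{-1}\bigr)_{ij}b_{j,r}.
\]
The root currents are
\[
A_i(z)=\no{Y_i(sz)Y_i(z/s)\prod_{j\sim i}Y_j(z)^{-1}}
=u^{\alpha_i}\no{S_i(q^{1/2}z)S_i(q^{-1/2}z)^{-1}} .
\]
From now on, products of $Y$'s and $A$'s are understood to be normally ordered.

\subsection{Local currents}

Consider a product of factors $Y_i(cw)^{\pm1}$ and $(w\partial_w)^k\log Y_i(cw)$, with $c\in\C^\times$ and $k\ge1$. Let $k_i$ be the total exponent of $Y_i$. The product has \emph{level zero} if $\sum_ia_ik_i=0$. In that case its weight $\lambda=\sum_i k_i\omega_i$ satisfies $(\lambda,\alpha_i)=k_i$ for all $0\le i\le l$. A \emph{local current} is a finite linear combination of level zero products, with coefficients independent of $u$ and $w$.

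Keeping the zero mode of $Y_i$ on the left, we have
\begin{equation}\label{YS}
Y_i(x)S_j(z)=\Bigl(\frac{1-\kappa^{-1}z/x}{1-\kappa z/x}\Bigr)^{\delta_{ij}}\no{Y_i(x)S_j(z)} .
\end{equation}
In the opposite order the oscillators give the same function times $q_1^{\delta_{ij}}$. For a level zero product, these powers of $q_1$ cancel when the zero mode is moved past $S_j$. So for a local current $T$, the products $T(w)S_i(z)$ and $S_i(z)T(w)$ are expansions of the same expression. That expression has finitely many poles, of the form $z=cw$.

We call $T$ \emph{$i$-closed} if, on every $\F(u)$ and for generic $w$, the residues of
\[
f(z)\,T(w)S_i(z)\,\frac{dz}{z}
\]
at these poles add up to zero for every meromorphic function $f$ on $\C^\times$ such that
\begin{equation}\label{mult}
f(qz)=q_1u^{\alpha_i}f(z).
\end{equation}
The multiplier in \eqref{mult} is that of $z^{P_{\alpha_i}+1-\beta}$, so this is the usual condition of commuting with the $i$-th screening operator \cite{FR}. Currents not involving $Y_i$ are $i$-closed. A limit of $i$-closed currents is $i$-closed, because the sum of residues is a contour integral.

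Put
\[
\sfc(y)=\frac{(1-y/q_1)(1-qy)}{(1-y)(1-ty)},\qquad\text{so that}\quad \sfc(1/y)=\sfc(y/t).
\]
The following formulas are well known from the theory of $qq$-characters, see \cite{KP}.

\begin{lem}\label{lem:sl2}
Let $x_1,x_2\in\C^\times w$ with $x_1/x_2\ne1,t^{\pm1}$, and let $R$ be a monomial not involving $Y_i$. The following currents are $i$-closed whenever they have level zero:
\begin{gather}
R\,Y_i(x_1/s)\bigl(1+A_i(x_1)^{-1}\bigr),\label{one}\\
R\,Y_i(x_1/s)Y_i(x_2/s)\Bigl(1+\frac{\sfc(x_1/x_2)}{A_i(x_1)}+\frac{\sfc(x_2/x_1)}{A_i(x_2)}+\frac{1}{A_i(x_1)A_i(x_2)}\Bigr).\label{two}
\end{gather}
\end{lem}

\begin{proof}
Let $z_\pm=q^{\pm1/2}x_1$. By \eqref{YS}, the factor $Y_i(x_1/s)$ gives a pole at $z_-$ with residue $q_1^{-1}-1$. The factor $Y_i(sx_1)^{-1}$ gives a pole at $z_+$ with residue $q_1-1$. By \eqref{mult},
\[
f(z_+)\no{A_i(x_1)^{-1}S_i(z_+)}=q_1^{-1}f(z_-)S_i(z_-).
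\]
Hence the two residues cancel for \eqref{one}.

For \eqref{two} we may assume that $x_1/x_2$ is generic. The contraction of $Y_i(x_2/s)$ with $S_i(z)$, evaluated at $z_-$, is $\sfc(x_1/x_2)$ times its value at $z_+$. For $Y_i(sx_2)^{-1}$ this ratio is $\sfc(x_2/x_1)^{-1}$. So the residues at $z_\pm$ again cancel in pairs. The same holds with $x_1$ and $x_2$ exchanged.
\end{proof}

\subsection{Basic $W$-current}

Write $Y_{i,n}=Y_i(s^nw)$ and $A_{i,n}=A_i(s^nw)$. A \emph{shift} of a current is obtained by a substitution $w\mapsto s^nw$, $n\in\Z$. Put
\[
M_*=Y_{1,0}Y_{0,2}^{-1},\quad Y_{1,0}Y_{0,4}^{-1},\quad Y_{1,0}Y_{0,6}^{-1},\quad Y_{1,0}Y_{0,1}^{-1}Y_{0,11}^{-1}
\qquad\text{for }D_l,\ E_6,\ E_7,\ E_8 .
\]
The next lemma says that $M_*$ is an extremal monomial of the kind studied by Hernandez and Nakajima \cite{HN}. We include a proof, since its details are used later.

\begin{lem}\label{lem:ext}
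There are level zero monomials $M_\lambda$ of weight $\lambda\in W\omega_1$, with $M_{\omega_1}=M_*$, which have the following property. If $e=(\lambda,\alpha_i)\ge0$, then the $Y_i$-part of $M_\lambda$ has the form $Y_{i,n_1-1}\cdots Y_{i,n_e-1}$, and the \emph{$i$-move}
\[
M_\lambda\longmapsto M_\lambda A_{i,n_1}^{-1}\cdots A_{i,n_e}^{-1}
\]
gives $M_{\sigma_i\lambda}$ if $i\neq0$, and a shift of $M_{\sigma_0\lambda}$ if $i=0$.
\end{lem}

\begin{proof}
First set all $Y_{0,n}$ equal to $1$. By \cite[Theorems 4.1 and 5.1]{FM}, the $q$-character of the first fundamental module of the quantum affine algebra is a sum of monomials $Y_{1,0}\prod A_{j,n}^{-1}$ with $j\ne0$. Moreover, for each $i\ne0$ it is a polynomial in the $Y_{j,n}^{\pm1}$, $j\ne i$, and the $Y_{i,n-1}(1+A_{i,n}^{-1})$.

A weight $\lambda\in W\omega_1$ has multiplicity one. Define $M_\lambda$ from its monomial by replacing $Y_{1,0}$ with $M_*$ and restoring $Y_0$ in the $A_{j,n}$. If $(\lambda,\alpha_i)\ge0$, then no $\lambda+k\alpha_i$ with $k>0$ is a weight. This gives the assertion for $i\ne0$.

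Now let $i=0$. The stabilizer of $\alpha_0$ is generated by the $\sigma_j$ with $C_{0j}=0$, and the corresponding moves commute with the $0$-move. This stabilizer is transitive on $\{\lambda\in W\omega_1\mid(\lambda,\alpha_0)=e\}$. Indeed, an equivalent statement is that the stabilizer of $\omega_1$ is transitive on the roots with a given coefficient of $\alpha_1$. These roots form an irreducible simply laced root system, the weights of a minuscule module, or a single root. So it is enough to check one $\lambda$ for each $e$.

Start from $M_*$. At the $n$-th step the numerator of the monomial is $\prod_{j\in\Gamma_n}Y_{j,n-1}$ for a multiset $\Gamma_n$, and we multiply by $\prod_{j\in\Gamma_n}A_{j,n}^{-1}$. The sequence $\Gamma_1,\Gamma_2,\dots$ is as follows, with the part in brackets repeated periodically (we write $46$ for $\{4,6\}$, and so on):
\begin{equation}\label{knit}
\begin{aligned}
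D_l:&\ \ 1,\,[\,2,\dots,l-2,\{l-1,l\},l-2,\dots,2,\{0,1\}\,],\\
E_6:&\ \ 1,2,3,\,[\,46,35,24,13,26,03\,],\\
E_7:&\ \ 1,2,3,4,57,\,[\,46,35,24,137,24,35,46,057\,],\\
E_8:&\ \ 1,2,3,4,5,68,57,46,35,248,\\
&\qquad[\,135,246,357,468,55,468,357,246,135,0248\,].
\end{aligned}
\end{equation}
The monomial $M'$ obtained after the first bracketed step is one of the $M_\lambda$ and is free of $Y_0$. This settles $e=0$.

One period later we reach a shift of $M'$. On the way there is exactly one $0$-move, and it has $e=1$. The monomial before this move is joined to $M'$ by moves with $i\ne0$. The monomial after it is joined by such moves to the shift of $M'$. This settles $e=1$.

The case $e=2$ occurs only for $E_8$ and is checked in Appendix \ref{app:E8}.
\end{proof}

For $\g\ne E_8$ we define the basic current by
\[
\bT(w)=\sum_{\lambda\in W\omega_1}M_\lambda .
\]
For $E_8$ one has to add terms of weight zero, see \eqref{TE8}.

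\begin{prop}\label{prop:T}
For each $0\le i\le l$, the current $\bT(w)$ becomes $i$-closed after its terms are suitably shifted.
\end{prop}

\begin{proof}
For $\g\ne E_8$ we have $|(\lambda,\alpha_i)|\le1$, so this follows from Lemma \ref{lem:ext} and \eqref{one}. For $E_8$ see Appendix \ref{app:E8}.
\end{proof}

\begin{rem}\label{rem:spin}
In type $D_l$ the same proof works for the weight $\omega_l$ and the monomial $Y_{l,0}Y_{0,l-2}^{-1}$. A node $2\le j\le l-2$ then lies in $\Gamma_n$ for $n\in l-j+2\N$. The nodes $l,l-1,1,0$ lie in $\Gamma_n$ for $n$ in $1+4\N$, $3+4\N$, $l-1+4\N$, $l+1+4\N$ respectively. By symmetry the proof also works for $\omega_{l-1}$. This gives two spinor currents satisfying Proposition \ref{prop:T}.
\end{rem}

\section{Main results}\label{sec:main}

\subsection{Local integrals of motion}

In the spirit of \cite{FF,F}, a \emph{local IM} is an operator $\oint T(w)\,\underline{dw}$ on $\F(u)$, where $T$ is a local current such that for every $0\le i\le l$
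\begin{equation}\label{conserved}
T(w)=T_i(w)+X_i(w)-X_i(sw)
\end{equation}
with local currents $T_i,X_i$ and with $T_i$ $i$-closed. By Proposition \ref{prop:T},
\[
\bI=\oint\bT(w)\,\underline{dw}
\]
is a local IM. So are the zero modes of the spinor currents of Remark \ref{rem:spin}.

In type $D_l$, the contractions in \cite[Tables 1 and 2]{JK2} show that $\bT(w)$ is a shift of the current $\bT_1(w)$ of \cite{FJMV,JK2}, with zero modes parametrized so that $A_i$ has zero mode $u^{\alpha_i}$. Thus $\bI$ is the first member $\bI_1$ of the family $\{\bI_M\}_{M\ge1}$. The operator $\bI_M$ is an $M$-fold integral of $\bT_1$, continued analytically in the parameters. We use only that it preserves the degree and that $[\bI_M,\bI_1]=0$; see \cite{FJMV} and \cite[Theorem 4.1]{JK2}.

\subsection{Non-local integrals of motion}

Let $N\ge1$ and $n=N\sum_ia_i$. Take variables $z_1,\dots,z_n$ with colors $i_1,\dots,i_n$, where the color $i$ occurs $Na_i$ times. Put
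\[
Z^\gamma=\prod_az_a^{(\gamma,\alpha_{i_a})}\quad(\gamma\in P),\qquad
\mu(z)=\prod_{a\ne b}\mu_{i_ai_b}(z_a/z_b).
\]
A \emph{wheel} is a subvariety $z_b=sz_c=tz_a$ with $i_a=i_b\sim i_c$. A \emph{kernel} is a meromorphic function $F$ on $(\C^\times)^n$, symmetric in the variables of each color, such that
\begin{enumerate}
\item[(K1)] $F|_{z_a\to qz_a}=q^{-1}u^{\alpha_{i_a}}Z^{-\alpha_{i_a}}F$ for all $a$;
\item[(K2)] $F\prod_{a\ne b,\ i_a=i_b}\Theta(tz_a/z_b)$ is holomorphic and vanishes on every wheel.
\end{enumerate}
Up to normalization these are the conditions defining the elliptic shuffle algebra of \cite{FO}. The wheel conditions are the counterpart of the Serre relations.

A \emph{non-local IM} is an operator
\[
\bG(F)=\oint_{|z_a|=1}\mu(z)F(z)\ \no{S_{i_1}(z_1)\cdots S_{i_n}(z_n)}\ \underline{dz_1}\cdots\underline{dz_n}
\]
on $\F(u)$, where $F$ is a kernel. The poles of $\mu F$ lie at $z_a/z_b\in sq^\N\cup q_1q^\N$. For general kernels we therefore take $|q_1|<1$, that is, $|q|<|t|$. For holomorphic kernels the second series of poles is absent and no restriction is needed.

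Holomorphic kernels are given by
\[
\vartheta_\omega=\sum_{\gamma\in Q+\omega}q^{(\gamma,\gamma)/2}u^{-\gamma}Z^\gamma,\qquad\omega\in P/Q .
\]
We denote the corresponding operators by $\bG_N(\vartheta_\omega)$. Normal ordering shows that, up to non-zero scalars, they are the operators of \cite{JK1,JK2} attached to the standard basis of theta functions.

For any kernel $F$, the ratio $F/\vartheta_\omega$ is $q$-periodic in each variable, and $\vartheta_\omega(cz)=\vartheta_\omega(z)$ for $c\in\C^\times$. So $F(cz)$ is holomorphic and $q$-periodic in $c$, hence constant. It follows that $\bG(F)$ preserves each $\F_d(u)$.

\subsection{Main theorems}

\begin{thm}\label{thm:duality}
Assume that $|q|<|t|<1$ and that $q^at^b\ne1$ for all $(a,b)\in\Z^2\setminus\{0\}$. Then, for every $u\in H$, every local IM commutes with every non-local IM on $\F(u)$.
\end{thm}

The matrix elements of $\bI$ and $\bG_N(\vartheta_\omega)$ are holomorphic on $\mathcal P$. So Theorem \ref{thm:duality} implies
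\begin{equation}\label{IG}
[\bI,\bG_N(\vartheta_\omega)]=0\quad\text{everywhere on }\mathcal P .
\end{equation}

\begin{thm}\label{thm:simple}
Let $d\ge0$ and $\omega\in P/Q$. Outside a proper analytic subset of $\mathcal P$, both $\bI$ and $\bG_1(\vartheta_\omega)$ have simple spectrum on $\F_d(u)$.
\end{thm}

Some exceptional set is unavoidable, since these operators are scalars at $t=q$. Call a point of $\mathcal P$ \emph{generic} if it avoids the exceptional sets for all $d$ and $\omega$, and if $q^at^b\ne1$ for $(a,b)\neq0$. Generic points are dense.

\begin{cor}\label{cor:main}
At a generic point of $\mathcal P$ the following hold on each $\F_d(u)$.
\begin{enumerate}
\item[(i)] For every $\omega$ we have $\C[\bI]=\C[\bG_1(\vartheta_\omega)]$. This algebra $\mathcal B_d$ is the commutant of $\bI$, and also the commutant of $\bG_1(\vartheta_\omega)$. In particular it is maximal commutative.
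\item[(ii)] If $|q|<|t|$, then the algebra generated by all local IMs and the algebra generated by all non-local IMs are both equal to $\mathcal B_d$.
\item[(iii)] The algebra $\mathcal B_d$ contains all $\bG_N(\vartheta_\omega)$ and, in type $D_l$, all $\bI_M$. Any operator commuting with one $\bG_1(\vartheta_\omega)$ commutes with all of these.
\end{enumerate}
\end{cor}

\begin{proof}
The commutant of an operator with simple spectrum consists of the polynomials in that operator. Apply this to Theorem \ref{thm:duality}, to \eqref{IG}, and to $[\bI_M,\bI]=0$.
\end{proof}

By continuity, the operators in (iii) commute with one another wherever they are defined. This recovers both main theorems of \cite{JK2}, and it also gives \cite[Conjecture 1]{JK1}.

\section{Proof of Theorem \ref{thm:duality}}\label{sec:duality}

Throughout this section the hypotheses of Theorem \ref{thm:duality} are in force.

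\subsection{Decomposition of the kernel}

For a total order $\prec$ on $\{1,\dots,n\}$ put
\[
\zeta_\prec=\prod_{a\prec b}\zeta_{i_ai_b}(z_a/z_b).
\]
Define $\zeta^0_\prec$ in the same way from $\zeta^0_{ii}(x)=(1-x/t)/(1-x)$, $\zeta^0_{ij}(x)=1-sx$ for $i\sim j$, and $\zeta^0_{ij}=1$ otherwise. We use the following theorem of Negu\c t. It is \cite[Theorem 1.4]{N} over $\C$, with his parameters $q,t_e$ equal to our $t,s$. His hypothesis becomes $|t|<|s|<1$, which holds.

\begin{thm}[\cite{N}]\label{thm:negut}
A Laurent polynomial which is symmetric in the variables of each color and vanishes on all wheels is a sum $\sum_\prec p_\prec\zeta^0_\prec$ with Laurent polynomials $p_\prec$.
\end{thm}

We need an elliptic version of this statement.

\begin{lem}\label{lem:dec}
Every kernel $F$ is a finite sum of terms $f_1(z_1)\cdots f_n(z_n)\,\zeta_\prec$. Here each $f_a$ is meromorphic on $\C^\times$, has poles only in $q^{1/2+\Z}$, and satisfies
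\begin{equation}\label{fa}
f_a(qz)=q_1u_{(a)}^{\alpha_{i_a}}f_a(z),\qquad u_{(a)}=u\,q_1^{\sum_{b\succ a}\alpha_{i_b}} .
\end{equation}
\end{lem}

\begin{proof}
We have $\Theta(qx)=-x^{-1}\Theta(x)$ and $\sum_{b\ne a}C_{i_ai_b}=-2$. Hence the substitution $z_a\to qz_a$ multiplies $\zeta_\prec$ by
\[
t^{-1}q_1^{\sum_{b\prec a}C_{i_ai_b}}Z^{-\alpha_{i_a}}.
\]
So \eqref{fa} is exactly what is needed for each term to satisfy (K1).

Let $E=\C^\times/q^\Z$. The multipliers \eqref{fa} define a line bundle $\mathcal L_\prec$ on $E^n$, which is an exterior product of line bundles on $E$. Multiplication by the $\zeta_\prec$ maps $\bigoplus_\prec\mathcal L_\prec$ to the line bundle defined by (K1), twisted by the polar divisors. Suppose that $F$ lies in the image sheaf. By GAGA all these objects are algebraic. Then $F$ lifts to a section of $\bigoplus_\prec\mathcal L_\prec$ over the affine variety $(E\setminus\{q^{1/2}\})^n$. Such a section is a finite sum of products, which proves the lemma.

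It remains to show that $F\in\sum_\prec\mathcal O\zeta_\prec$ at each point of $E^n$, where $\mathcal O$ is the ring of holomorphic germs. Since $s$ has infinite order in $E$, the point has a representative $z^0\in(\C^\times)^n$ such that $z^0_a/z^0_b\in s^\Z q^\Z$ implies $z^0_a/z^0_b\in s^\Z$. At $z^0$, each $\Theta(s^kz_a/z_b)$ is a unit times $1-s^kz_a/z_b$. Put
\[
\Delta=\prod_{a\ne b,\ i_a=i_b}(1-tz_a/z_b).
\]
Then $\Delta\zeta_\prec$ is a unit times $\zeta^0_\prec$.

Let $\mathfrak S$ be the group of color-preserving permutations, and let $\mathfrak I$ be the ideal of Laurent polynomials vanishing on all wheels. By (K2), the germ $\varphi=\Delta F$ is holomorphic and vanishes on the wheels. So $\varphi=\sum_j\varphi_jh_j$ with $\varphi_j\in\mathfrak I$ and $h_j\in\mathcal O$. Also $\varphi$ is invariant under the stabilizer of $z^0$ in $\mathfrak S$.

Fix $k\geq 1$. Replace each $h_j$ by a Laurent polynomial which agrees with it to order $k$ at $z^0$ and vanishes to order $k$ at the other points of $\mathfrak Sz^0$. Sum the result over $\mathfrak S$ and divide by the order of the stabilizer. This gives an element of $\mathfrak I^{\mathfrak S}$ which agrees with $\varphi$ to order $k$. Since $k$ is arbitrary, Krull's intersection theorem gives $\varphi\in\mathfrak I^{\mathfrak S}\mathcal O$. By Theorem \ref{thm:negut}, $\varphi\in\sum_\prec\mathcal O\zeta^0_\prec$, as required.
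\end{proof}

\subsection{Analytic continuation}

Let $x_1,\dots,x_k$ be a list of variables. Call a meromorphic function $\Phi$ on $(\C^\times)^k$ \emph{ordered} if its poles lie on divisors
\[
x_a=\tau x_b,\qquad a<b,\quad\tau\in\Sigma_{ab},
\]
where each $\Sigma_{ab}$ is a finite union of sequences $cq^\N$. For $f$ meromorphic on $\C^\times$ with poles in $q^{1/2+\Z}$, define the convolution in the variable $x_a$ by
\[
(f*_a\Phi)(x)=\oint f(z/x_a)\,\Phi|_{x_a=z}\ \underline{dz}.
\]
The contour encloses $0$ and the points $q^{1/2+\N}x_a$ and $\Sigma_{ac}x_c$ for $c>a$. It leaves outside the points $q^{-1/2-\N}x_a$ and $\Sigma_{ba}^{-1}x_b$ for $b<a$.

\begin{lem}\label{lem:conv}
The function $f*_a\Phi$ is meromorphic and ordered. For $b<a<c$, the sets $\Sigma_{ba}$, $\Sigma_{ac}$, $\Sigma_{bc}$ are replaced by $q^{1/2}\Sigma_{ba}$, $q^{1/2}\Sigma_{ac}$, $\Sigma_{bc}\cup\Sigma_{ba}\Sigma_{ac}$. The other sets are unchanged. Convolutions in different variables commute.
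\end{lem}

\begin{proof}
Locally in $x$, the integral is an integral over a fixed circle plus finitely many residues, so it is meromorphic. New poles can occur only where an enclosed point meets an excluded one. This gives the stated sets. In the region $|x_1|\gg\dots\gg|x_k|$ the contour is the circle $|z|=|x_a|$. So the convolutions commute there, and hence everywhere.
\end{proof}

\subsection{The cancellation}

Let $I=\oint T(w)\underline{dw}$ be a local IM and $F$ a kernel. Fix $v\in\F_d(u)$ and $v^*\in\F_d(u)^*$. Take one term in Lemma \ref{lem:dec}, and renumber the variables so that $\prec$ is the natural order. For a local current $X$ put
\[
\Phi^X=\langle v^*,X(w)S_{i_1}(z_1)\cdots S_{i_n}(z_n)v\rangle .
\]
This meromorphic function does not change when $X(w)$ is moved through the screening currents. It has only finitely many poles in each $z_b/w$. Hence, for every $0\le a\le n$, it is ordered with respect to the list
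\begin{equation}\label{list}
(z_1,\dots,z_a,w,z_{a+1},\dots,z_n).
\end{equation}
Using this list, convolve $\Phi^X$ with $f_b$ in the variable $z_b$, for all $b$. Then set $z_1=\dots=z_n=1$, and call the result $J^X_a(w)$. These functions have the following properties.

\smallskip
(a) \emph{$J^X_a$ is meromorphic on $\C^\times$, and its poles lie in finitely many cosets of $q^\Z$.}
By \eqref{SS}, the sets $\Sigma$ between two $z$-variables start inside the open unit disc. They stay there by Lemma \ref{lem:conv}, because we never integrate over $w$. So the specialization is allowed, and the lemma describes the poles in $w$.

\smallskip
(b) \emph{Replacing $X(w)$ by $X(sw)$ replaces $J^X_a(w)$ by $J^X_a(sw)$.} This is clear.

\smallskip
(c) \emph{If $X$ is $i_a$-closed, then $J^X_{a}=J^X_{a-1}$.}
Perform the convolution in $z_a$ first. The contours for the two lists differ by small circles around the poles $z=cw$. The current $S_{i_a}(z_a)$ acts on $\F(u_{(a)})$, so \eqref{fa} is the condition \eqref{mult}. Hence the residues cancel, and the two convolutions give the same function. Every other $z_b$ has the same position relative to $z_a$ and $w$ in both lists. So the remaining convolutions agree as well.

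\smallskip
(d) \emph{Summed over all terms of $F$, the function $J^T_0$ is the constant $\langle v^*,I\,\bG(F)v\rangle$, and $J^T_n$ is the constant $\langle v^*,\bG(F)Iv\rangle$.}
For $a=0$ and $|w|\gg1$, all contours can be taken to be the unit circle. By \eqref{SS}, the sum is then $\langle v^*,T(w)\bG(F)v\rangle$. Since $\bG(F)$ preserves the degree, only the zero mode of $T$ contributes. The identity extends to all $w$ by (a). The case $a=n$, $|w|\ll1$ is the same.

\smallskip
Apply (b) and (c) to \eqref{conserved} with $i=i_a$. This gives
\[
J^T_{a-1}(w)-J^T_a(w)=B_a(w)-B_a(sw),\qquad B_a=J_{a-1}^{X_{i_a}}-J_a^{X_{i_a}} .
\]
Sum over $a$ and over all terms of $F$. By (d) we obtain
\begin{equation}\label{BB}
\langle v^*,[I,\bG(F)]v\rangle=B(w)-B(sw),
\end{equation}
where $B$ is meromorphic on $\C^\times$ with poles in finitely many cosets of $q^\Z$.

The left hand side of \eqref{BB} is constant, so the set of poles of $B$ is invariant under multiplication by $s$. Since $s$ has infinite order modulo $q^\Z$, this set is empty. Thus $B$ is a Laurent series on $\C^\times$, and the constant term of $B(w)-B(sw)$ is zero. Hence $[I,\bG(F)]=0$. \qed

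\section{Proof of Theorem \ref{thm:simple}}\label{sec:simple}

\subsection{Outline of proof}

The discriminants of $\bI$ and $\bG=\bG_1(\vartheta_\omega)$ on $\F_d$ are holomorphic on $\mathcal P$. So for each operator it suffices to find one point where its spectrum is simple. Fix a transcendental number $s\in(0,1)$, and let $\kappa=e^{\hbar/2}$ with $\hbar\to0$. For $r>0$ and $x=s^r$ we have
\[
[b_{i,r},b_{j,-r}]=\hbar\,\frac{x}{1-x^2}\,C_{ij}(x)+O(\hbar^2),\qquad
[y_{i,r},b_{j,-r}]=\hbar\,\delta_{ij}+O(\hbar^2).
\]
Rescale all the variables $b_{i,-r}$ by $\hbar^{1/2}$. Then both creation and annihilation operators are of order $\hbar^{1/2}$. As $\bI$ and $\bG$ preserve the degree,
\[
\bI=\text{scalar}+\hbar\,\bI'+O(\hbar^{3/2}),\qquad \bG=\text{scalar}+\hbar\,\bG'+O(\hbar^{3/2}).
\]
Here $\bI'$ and $\bG'$ are derivations of the polynomial ring which preserve each space $\bigoplus_i\C b_{i,-r}\cong\C^{l+1}$. Let $\bI'_r$ and $\bG'_r$ be their matrices on this space. They commute, by \eqref{IG}.

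We shall show that, for generic $u$, the matrix $\bI'_r$ has simple spectrum. Let $\Pi_{r,j}$, $0\le j\le l$, be its eigenprojectors. The eigenvalues of $\bI'$ on $\F_d$ are then
\[
\sum_{r,j}n_{r,j}\tr(\Pi_{r,j}\bI'_r),\qquad n_{r,j}\in\N,\quad\sum_{r,j} rn_{r,j}=d,
\]
and likewise for $\bG'$. So Theorem \ref{thm:simple} follows, by taking $\hbar\neq0$ small, from the next statement.

\begin{prop}\label{prop:indep}
The functions $\tr(\Pi_{r,j}\bI'_r)$ of $u$, for $1\le r\le d$ and $0\le j\le l$, are linearly independent over $\Z$. The same is true of the functions $\tr(\Pi_{r,j}\bG'_r)$.
\end{prop}

From now on $\kappa=1$, so that $q=s^2$.

\subsection{The characteristic polynomial}

Let $e_0,\dots,e_l$ be the standard basis of $\C^{l+1}$, and put $\bar e_i=e_i^{\mathsf T}C(x)$. For a monomial $M=\prod Y_{i,n}^{k_{i,n}}$ define a column vector and a row vector by
\[
v_M=C(x)^{-1}\sum_{i,n}k_{i,n}x^ne_i,\qquad \bar v_M=\sum_{i,n}k_{i,n}x^{-n}e_i^{\mathsf T}.
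\]
For $M=A_{i,n}$ these are $x^ne_i$ and $x^{-n}\bar e_i$. The matrix $v_M\bar v_M$ does not change when $M$ is shifted.

At $\kappa=1$ the current $\bT$ is a sum of monomials. In type $E_8$, the derivative term of \eqref{TE8} has a coefficient $O(\hbar)$, so it does not contribute to $\bI'$. Expanding the exponentials we find
\[
\bI'_r=(x-x^{-1})\,\M,\qquad \M=\sum_Mu^{\operatorname{wt}M}\,v_M\bar v_M,\qquad x=s^r,
\]
where $M$ runs over the monomials of $\bT$, counted with multiplicity. The matrix $u^{-\omega_1}\M$ is a polynomial in $\eta_i=u^{-\alpha_i}$, $1\le i\le l$. Put $[k]=(x^k-x^{-k})/(x-x^{-1})$.

\begin{prop}\label{prop:char}
Let $0<x<1$.
\begin{enumerate}
\item[(i)] At $\eta=0$ the matrix $u^{-\omega_1}\M$ has rank one and trace $\nu=[m-1]/[m]$.
\item[(ii)] The characteristic polynomial of $u^{-\omega_1}\M$ is irreducible over $\C(\eta)$.
\item[(iii)] For each root $\alpha$, the matrix $\M$ has simple spectrum at generic points of the hypersurface $u^\alpha=x^{-2}$.
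\end{enumerate}
\end{prop}

\begin{proof}
At $\eta=0$ only $M_*$ contributes. Along the sequence \eqref{knit} the vectors $v_M$ tend to zero, so
\[
v_{M_*}=\sum_{n\ge1}x^n\sum_{j\in\Gamma_n}e_j.
\]
The period is $2m$. Reading off the occurrences of the nodes $1$ and $0$, we get in all four cases
\[
\bar v_{M_*}v_{M_*}=\frac{x-x^{2m-1}}{1-x^{2m}}=\nu .
\]
This proves (i). We prove (ii) and (iii) in three steps.

\smallskip
\emph{Step 1: the characteristic polynomial of $\M$ is $W$-invariant.}
Fix $i\ne0$. Up to shifts, $\bT$ is a sum of expressions
\[
R\prod_{a=1}^eY_{i,n_a-1}(1+A_{i,n_a}^{-1}),\qquad 0\le e\le2,
\]
with $R$ free of $Y_i$. The monomials in such an expression are indexed by signs $\epsilon_1,\dots,\epsilon_e$. Their weights are $\lambda_0+\frac12\sum_a\epsilon_a\alpha_i$ with $\sigma_i\lambda_0=\lambda_0$, and
\[
\bar e_iv_M=\sum_a\epsilon_ax^{n_a-\epsilon_a},\qquad \bar v_Me_i=\sum_a\epsilon_ax^{\epsilon_a-n_a}.
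\]
In the decomposition $\C^{l+1}=\ker\bar e_i\oplus\C e_i$, the first components of $v_M$ and $\bar v_M$ do not depend on the signs. Summing over the signs we obtain
\[
\M=\begin{pmatrix}K_1&\phi_+K_2\\ \phi_-K_3&K_4+\phi_+\phi_-K_5\end{pmatrix},\qquad
\phi_\pm=x^{\pm1}u^{\alpha_i/2}-x^{\mp1}u^{-\alpha_i/2},
\]
with $\sigma_i$-invariant blocks $K_1,\dots,K_5$. Since $\sigma_i\phi_\pm=-\phi_\mp$, the characteristic polynomial is $\sigma_i$-invariant.

In particular it suffices to prove (iii) for $\alpha=\alpha_1$, that is, on $\eta_1=x^2$.

\smallskip
\emph{Step 2: the chain $J_0=\{1,\dots,m\}$.}
Let $J$ be a connected set of nodes with $J_0\subset J\subset\{1,\dots,l\}$. Let $V_J$ be the span of $v_{M_*}$ and the $e_j$, $j\in J$. Let $\bar V_J$ be the span of $\bar v_{M_*}$ and the $\bar e_j$, $j\in J$. The determinant of the pairing between these spanning sets is
\[
\det C_J\cdot\bigl(\nu-(C_J^{-1})_{11}\bigr),
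\]
where $C_J$ is the corresponding submatrix of $C(x)$. The expansion of $(C_J^{-1})_{11}$ in powers of $[2]^{-1}$ counts closed walks in $J$. Hence
\[
(C_J^{-1})_{11}\ge(C_{J_0}^{-1})_{11}=[m]/[m+1]>\nu .
\]
So the pairing is non-degenerate and $\dim V_J=|J|+1$.

Let $\M_J$ be the part of $\M$ with weights in $\omega_1-\sum_{j\in J}\N\alpha_j$. It lies in $V_J\otimes\bar V_J$. Let $p_J(X)$ be its characteristic polynomial on $V_J$. By Step 1, $p_J$ is invariant under $W_J=\langle\sigma_j\mid j\in J\rangle$. After rescaling $X$ by $u^{\omega_1}$, we regard $p_J$ as a monic polynomial over $\C[\eta_j\mid j\in J]$. We prove by induction:
\begin{equation}\label{claim}
\text{$p_J$ is irreducible, and generically on $\eta_1=x^2$ its roots are simple and non-zero.}
\end{equation}

For $J=J_0$ the monomials are $M_1=M_*$ and $M_{a+1}=M_aA_{a,a}^{-1}$, $1\le a\le m$. Put $u_a=u^{\operatorname{wt}M_a}$, so that $\eta_a=u_{a+1}/u_a$. We have
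\[
\bar v_{M_b}(v_{M_{a+1}}-v_{M_a})=-x\,\delta_{b,a}+x^{-1}\delta_{b,a+1},
\]
and transposing the matrix $(\bar v_{M_b}v_{M_a})$ amounts to inverting $x$. So this matrix has entries $\nu$ on the diagonal, $\nu-x$ above it and $\nu-x^{-1}$ below it. Its principal minors of size $k$ equal $\nu[k]-[k-1]=[m-k]/[m]$. Therefore
\[
(x^m-x^{-m})\,p_{J_0}(X)=x^m\prod_{a=1}^{m+1}(X-u_a/x)-x^{-m}\prod_{a=1}^{m+1}(X-xu_a).
\]
This polynomial has degree one in $u_1$ and does not vanish at $X=0$. A common factor of its two coefficients would divide both $\prod_{a\ge2}(X-u_a/x)$ and $\prod_{a\ge2}(X-xu_a)$. So it is irreducible.

On $u_2=x^2u_1$ it is the product of $X-xu_1$ and
\[
x^m(X-u_1/x)\prod_{a\ge3}(X-u_a/x)-x^{-m}(X-x^3u_1)\prod_{a\ge3}(X-xu_a).
\]
The second factor has degree $m\ge2$ and is irreducible for the same reason. This proves \eqref{claim} for $J_0$.

\smallskip
\emph{Step 3: adding a node.}
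Let $J'=J\cup\{j\}$ be connected. At $\eta_j=0$ we have $p_{J'}=Xp_J$. Let $f\in e_j+V_J$ be the vector killed by $\bar V_J$, and let $\bar f\in\bar e_j+\bar V_J$ be the row vector killing $V_J$. By non-degeneracy, $\bar ff\ne0$.

The terms of $\M_{J'}$ which are linear in $\eta_j$ come from a non-empty set $\Lambda\subset W_{J'}\omega_1$ of weights. For $\lambda\in\Lambda$ the ratio $M_\lambda/M_*$ contains exactly one factor $A_{j,n}^{-1}$. Hence $(\bar fv_{M_\lambda})(\bar v_{M_\lambda}f)=(\bar ff)^2$. By first order perturbation theory, the root of $p_{J'}$ which vanishes at $\eta_j=0$ is
\begin{equation}\label{small}
\bar ff\sum_{\lambda\in\Lambda}u^\lambda+u^{\omega_1}O(\eta_j^2).
\end{equation}
The sum has positive coefficients, so it does not vanish identically on $\eta_1=x^2$. This gives the second half of \eqref{claim} for $J'$.

Suppose that $p_{J'}$ is reducible. Since $p_J$ is irreducible of degree at least $3$, the polynomial $p_{J'}$ then has exactly one linear factor $X-\varphi$, where $\varphi\in u^{\omega_1}\C[\eta]$ is the root \eqref{small}. By uniqueness, $\varphi$ is $W_{J'}$-invariant. But $\varphi$ contains a monomial $u^\lambda$ with $\lambda\in W_{J'}\omega_1$ and does not contain $u^{\omega_1}$. This is a contradiction.

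Thus \eqref{claim} holds for $J=\{1,\dots,l\}$, which proves (ii) and (iii).
\end{proof}

By (ii), the $\Pi_{r,j}$ are algebraic functions of $\eta$, and for each $r$ the monodromy permutes them transitively.

\subsection{Proof of Proposition \ref{prop:indep} for $\bI$}

Suppose that $\sum n_{r,j}\tr(\Pi_{r,j}\bI'_r)=0$ with integers $n_{r,j}$ and $n_{r_0,j_0}\ne0$. Divide by $u^{\omega_1}$ and continue the relation analytically to a neighborhood of $\eta=0$. By Proposition \ref{prop:char}(i), for each $r$ exactly one eigenvalue, say the $j(r)$-th, has a non-zero limit there. By transitivity we can choose the path so that $j(r_0)=j_0$. In the limit,
\[
\sum_rn_{r,j(r)}\,\psi(s^r)=0,\qquad \psi(x)=(x-x^{-1})\frac{[m-1]}{[m]}=-\frac{(1-x^2)(1-x^{2m-2})}{1-x^{2m}} .
\]
Since $s$ is transcendental, this is an identity of rational functions of $s$. We have $\psi(x)=-1+cx^2+\cdots$ with $c\ne0$. Take the smallest $r$ with $n_{r,j(r)}\ne0$. Then the coefficient of $s^{2r}$ is non-zero, a contradiction. \qed

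\subsection{Proof of Proposition \ref{prop:indep} for $\bG$}

Put $\pi_{i,r}=\sum_{a:\,i_a=i}z_a^r$. Then, with $x=s^r$,
\[
\bG'_r=\frac{x}{1-x^2}\,\mathsf m^{(r)}C(x),\qquad
\mathsf m^{(r)}_{ij}=\oint\mu\,\vartheta_\omega\,\pi_{i,r}\pi_{j,-r}\ \underline{dz_1}\cdots\underline{dz_n}.
\]

\emph{Step 1: the integrand as a trace.}
Split the nodes of the affine diagram into two classes $I_+$, $I_-$, with no edges inside a class. Put $\delta_\pm=\sum_{i\in I_\pm}a_i\alpha_i$. Then $\delta_+=-\delta_-$ and $\delta_-/2\in P$. Let $\mathcal V$ be the level one integrable $\widehat\g$-module with weights in $Q+\omega-\delta_-/2$, and let $L_0$ be its energy operator. For $\xi\in\g$ write $\xi(z)=\sum_k\xi[k]z^{-k}$. Choose root vectors $E_i\in\g_{\alpha_i}$, $0\le i\le l$, and put $\mathbf E_\pm=\prod_{i_a\in I_\pm}E_{i_a}(z_a)$. We claim that
\begin{equation}\label{FK}
\tr_{\mathcal V}\bigl(u^{-1}q^{L_0/2}\,\mathbf E_+\,q^{L_0/2}\,\mathbf E_-\bigr)=\text{const}\cdot u^{\delta_-/2}\,\mu\,\vartheta_\omega,\qquad\text{const}\ne0 .
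\end{equation}

Use the vertex operator construction of $\mathcal V$ \cite{FK}. Up to a constant and the cocycle, $\mathbf E_\pm$ maps the weight $\gamma-\delta_\pm/2$ to $\gamma+\delta_\pm/2$ by a normally ordered exponential times
\[
\prod_{i_a\in I_\pm}z_a^{(\gamma,\alpha_{i_a})}\prod_{a\ne b,\ i_a=i_b\in I_\pm}(1-z_a/z_b).
\]
The total cocycle sign is independent of $\gamma$, since the total weight is zero. So the sum over $\gamma\in Q+\omega$ gives $u^{\delta_-/2}\vartheta_\omega$, up to a constant. For each ordered pair $a\ne b$, the trace over the oscillators gives $(qz_a/z_b)_\infty^2$ if $i_a=i_b$, and $(q^{1/2}z_a/z_b)_\infty^{-1}$ if $i_a\sim i_b$. Together with the factors $1-z_a/z_b$ this is $\mu$ at $t=q$, and \eqref{FK} follows.

\smallskip
\emph{Step 2: evaluation of the integral.}
Work over $\C[\varepsilon]/(\varepsilon^2)$ and replace $E_0$ by $\varepsilon E_0$. Then all $E_i$ lie in the nilpotent Lie algebra $\mathfrak a=\mathfrak n\oplus\varepsilon\g$, where $\mathfrak h\oplus\mathfrak n$ is the Borel subalgebra of $\g$. Put
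\[
g_\pm=\exp\sum_{i\in I_\pm}E_i,\qquad g=g_-u^{-1}g_+,\qquad\langle O\rangle=\tr_{\mathcal V}(g\,q^{L_0}O).
\]
The coefficient of $\varepsilon$ in a trace of $E$'s selects the terms in which each $E_i$ occurs $a_i$ times. Let $\epsilon_i=1$ for $i\in I_+$ and $\epsilon_i=0$ for $i\in I_-$. Integrating \eqref{FK} against $\pi_{i,r}\pi_{j,-r}$, we see that, up to a non-zero factor independent of $i,j,r$, the entry $\mathsf m^{(r)}_{ij}$ is the coefficient of $\varepsilon$ in
\[
x^{\epsilon_i-\epsilon_j}\langle E_i[r]E_j[-r]\rangle+\langle\xi_{ij}[0]\rangle .
\]
Here $\xi_{ij}\in\mathfrak a$ is independent of $u$. It accounts for the terms $z_a^rz_a^{-r}$ and for reordering the two modes. The reordering gives no central term, because $(E_i,E_j)=0$.

The cyclicity of the trace gives the standard recursion (compare \cite{Z})
\[
\langle\xi[r]\,\xi'[-r]\rangle=\bigl\langle[R_r\xi,\xi'][0]\bigr\rangle+r\,(R_r\xi,\xi')\langle1\rangle,\qquad R_r=(1-q^r\Ad g^{-1})^{-1}.
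\]
It also shows that $\langle\xi[0]\rangle=0$ for $\xi$ in the image of $1-\Ad g^{-1}$.

The operator $\Ad g^{-1}$ is triangular on $\mathfrak a$. Its diagonal entries are $u^\beta$ on root vectors of weight $\beta$, and $1$ on $\varepsilon\mathfrak h$. So over $\C(\eta)$ every element of $\mathfrak a$ is congruent to an element of $\varepsilon\mathfrak h$ modulo the image of $1-\Ad g^{-1}$. Put $\chi(u)=\tr_{\mathcal V}(u^{-1}q^{L_0})$ and $\ell_k=\eta_k\partial_{\eta_k}\log\chi$. It follows that, for $\xi\in\mathfrak a$, the trace $\langle\xi[0]\rangle$ is $\varepsilon\chi$ times a linear combination of $\ell_1,\dots,\ell_l$ over $\C(\eta)$. Moreover $(\mathfrak a,\mathfrak a)\subset\varepsilon\C$.

Hence, up to a non-zero factor independent of $r$,
\[
\bG'_r=\mathcal K_r+\sum_{k=1}^l\ell_k\,\mathcal K_{r,k},
\]
where the matrices $\mathcal K_r$ and $\mathcal K_{r,k}$ are rational in $\eta$, and
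\begin{equation}\label{Kr}
\varepsilon\,\mathcal K_r=\frac{rx}{1-x^2}\Bigl(x^{\epsilon_i-\epsilon_j}(R_rE_i,E_j)\Bigr)_{i,j}C(x).
\end{equation}

\smallskip
\emph{Step 3: removing the theta functions.}
For $\beta\in Q$ we have $\chi(uq^\beta)=q^{-(\beta,\beta)/2}u^{-\beta}\chi(u)$. So the graph of $d\log\chi$ in $H\times\mathfrak h^*$ is invariant under translation by the elements $(q^\beta,-\beta)$. These elements are Zariski dense, because the functions $k\mapsto k^aq^{bk}$ on $\Z$ are linearly independent. Hence $\ell_1,\dots,\ell_l$ are algebraically independent over $\C(\eta)$.

It follows that $\mathcal K_r$ commutes with $\bI'_r$. It also follows that a relation $\sum n_{r,j}\tr(\Pi_{r,j}\bG'_r)=0$ implies
\begin{equation}\label{rel}
\sum_{r,j}n_{r,j}k_{r,j}=0,
\end{equation}
where $k_{r,j}=\tr(\Pi_{r,j}\mathcal K_r)$ are the eigenvalues of $\mathcal K_r$.

\smallskip
\emph{Step 4: a pole.}
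By \eqref{Kr}, the poles of $\mathcal K_r$ on the $\eta$-torus lie on the hypersurfaces $u^\beta=q^{-r}$, with $\beta$ a root. Let $\mathcal H_r$ be the irreducible hypersurface $u^{\alpha_0}=q^{-r}$. We claim that $\mathcal K_r$ has a simple pole along $\mathcal H_r$, with residue of rank one.

The weight $\alpha_0$ occurs in $\mathfrak a$ only on the line $\C E_0$. The sum of the other weight spaces is invariant under $\Ad g^{-1}$ and contains $E_1,\dots,E_l$. So the pole is at most simple, and it occurs only in the row $i=0$.

To see that it does occur, we use Lusztig's basis of $\g$ (see \cite{G}). It allows us to normalize $E_1,\dots,E_l$ and root vectors $f_\beta$ so that $-[E_i,f_\beta]=f_{\beta+\alpha_i}$ whenever $\beta$ and $\beta+\alpha_i$ are negative roots. Take a point of $\mathcal H_r$ with $0<u^{\alpha_i}<1$ for $1\le i\le l$. On $\varepsilon\g/\varepsilon(\mathfrak h\oplus\mathfrak n)$ write $q^r\Ad g^{-1}=\mathsf D+\mathsf N$, with $\mathsf D$ diagonal and $\mathsf N$ strictly triangular. All entries of $\mathsf N$ are non-negative, and those from $\beta$ to $\beta+\alpha_i$ are positive. Also $1-q^ru^\beta>0$ for every negative root $\beta\ne\alpha_0$. In this quotient, the value of $(1-q^ru^{\alpha_0})R_rE_0$ at our point is
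\[
\sum_{k\ge0}\bigl((1-\mathsf D)^{-1}\mathsf N\bigr)^kE_0 .
\]
No cancellation is possible, so this vector has a non-zero component along every $f_{-\alpha_j}$, $j\ne0$. This proves the claim.

Now suppose that $n_{r_0,j_0}\ne0$ in \eqref{rel}. Take a generic point of $\mathcal H_{r_0}$. For $r\ne r_0$ the matrix $\mathcal K_r$ is regular there, so its eigenvalues are bounded nearby. By Proposition \ref{prop:char}(iii), the projectors $\Pi_{r_0,j}$ are holomorphic there. The residue of $\mathcal K_{r_0}=\sum_jk_{r_0,j}\Pi_{r_0,j}$ has rank one, so exactly one $k_{r_0,j}$ has a pole. By transitivity of the monodromy, we can continue \eqref{rel} along a path such that this one is $k_{r_0,j_0}$. Then exactly one term of \eqref{rel} is unbounded, a contradiction.

This proves Proposition \ref{prop:indep}, and with it Theorem \ref{thm:simple}. \qed

\appendix

\section{Basic $W$-current of type $E_8$}\label{app:E8}

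Here $W\omega_1$ is the set of roots. Let $d_i$ be the distance from the node $i$ to the node $5$ in the affine diagram. For $i\ne5$, let $i^-$ be the neighbor of $i$ nearer to $5$, and let $i^+$ be the other neighbor. Factors involving $i^+$ are omitted when $i$ is an end node.

After the fourteenth step of \eqref{knit} we have a shift of
\[
M_{\alpha_5}=Y_{5,-1}^2\,Y_{4,0}^{-1}Y_{6,0}^{-1}Y_{8,0}^{-1}.
\]
From now on we choose the $M_\alpha$ up to shifts. If $j\sim i$ and $d_j=d_i+1$, the moves with $e=1$ through the root $\alpha_i+\alpha_j$ give $M_{\alpha_j}=M_{\alpha_i}A_{j,-d_i-1}A_{i,d_i}^{-1}$. By induction,
\[
M_{\alpha_i}=Y_{i,-d-1}Y_{i,d-1}Y_{i^-,d}^{-1}Y_{i^+,-d}^{-1},\qquad d=d_i\ge1 .
\]
In particular $M_{\alpha_0}=Y_{0,-6}Y_{0,4}Y_{1,5}^{-1}$. Its $0$-move gives $Y_{1,-5}Y_{0,-4}^{-1}Y_{0,6}^{-1}$, which is a shift of $M_*$. This completes the proof of Lemma \ref{lem:ext}.

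Put
\[
N_5=Y_{5,-1}Y_{5,1}^{-1},\qquad N_i=Y_{i,-d-1}Y_{i,d+1}^{-1}Y_{i^+,d}Y_{i^+,-d}^{-1}\quad(d=d_i\ge1).
\]
Then $M_{\alpha_i}A_{i,d_i}^{-1}=N_i$ for all $i$, and $M_{\alpha_i}A_{i,-d_i}^{-1}=N_{i^-}$ for $i\ne5$. Define $\rho$ and $c_0$ by $\sfc(e^\epsilon)=\rho/\epsilon+c_0+O(\epsilon)$. With $\partial=w\partial_w$, the basic current is
\begin{equation}\label{TE8}
\bT(w)=\sum_{\alpha\in W\omega_1}M_\alpha+\sum_{i\ne5}\sfc(t^{d_i})N_i+N_5\bigl(2c_0-\rho\,\partial\log A_{5,0}\bigr),
\end{equation}
where the second sum includes $i=0$. Its coefficients are holomorphic on $\mathcal P$.

\begin{proof}[Proof of Proposition \ref{prop:T} for $E_8$]
Fix $i$ and put $d=d_i$. By Lemma \ref{lem:ext}, the $M_\alpha$ with $\alpha\ne\pm\alpha_i$ are either free of $Y_i$ or, after shifts, form pairs \eqref{one}. It remains to treat $M_{\pm\alpha_i}$ together with the terms of weight zero which involve $Y_i$. We take $M_{-\alpha_i}=M_{\alpha_i}A_{i,d}^{-1}A_{i,-d}^{-1}$.

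If $d\ge2$, these terms are
\[
M_{\alpha_i}+\sfc(t^d)N_i+\sfc(t^{d-1})N_{i^-}+M_{-\alpha_i}.
\]
This is \eqref{two} with $x_1=s^dw$ and $x_2=s^{-d}w$.

If $d=1$, they are
\[
M_{\alpha_i}+\sfc(t)N_i+\rho N_5\,\partial\log Y_{i,0}+M_{-\alpha_i}.
\]
To obtain this current, take \eqref{two} with $x_1=e^\epsilon sw$ and $x_2=w/s$. Subtract $\sfc(e^\epsilon)N_5$, which is free of $Y_i$, and let $\epsilon\to0$.

If $d=0$, they are
\[
M_{\alpha_5}+N_5(2c_0-\rho\,\partial\log A_{5,0})+M_{-\alpha_5}.
\]
This is the limit of \eqref{two} with $x_1=e^{\epsilon/2}w$ and $x_2=e^{-\epsilon/2}w$.

In each case the current is $i$-closed by Lemma \ref{lem:sl2}.
\end{proof}

At $\kappa=1$ we have $\sfc=c_0=1$ and $\rho=0$. Then $\bT=\sum_\alpha M_\alpha+\sum_{i\ne5}N_i+2N_5$. For each $i$, this has the form used in Step 1 of the proof of Proposition \ref{prop:char}.

\end{document}
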